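# Tighter Bounds on the Edge Density of Graphs Drawn with Circular Arcs and Right-Angle Crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is *arc-RAC* if its edges can be drawn as circular arcs that cross only at right angles. Chaplick, Förster, Kryven, and Wolff introduced this class. They bounded the number of edges of an $n$-vertex arc-RAC graph by $14n-12$ and gave examples with $4.5n-O(\sqrt n)$ edges.

We improve both bounds. Every arc-RAC graph with $n\ge3$ vertices has at most $6n-12$ edges. If any two edges of the drawing share at most one point, the bound drops to $5.25n-9$. We also construct drawings of this restricted kind with $4.6n-O(\sqrt n)$ edges.

## 1 Introduction

Beyond-planar graph classes are defined by restricting how edges may cross, and a basic question about such a class is how many edges its members can have. Didimo, Eades, and Liotta [7] asked this for RAC$_k$ graphs, whose edges are drawn as polylines with at most $k$ bends and cross at right angles. For RAC$_0$ graphs they obtained the tight bound $4n-10$. Dujmović et al. [8] reproved it with the charging method of Ackerman and Tardos [2] and Ackerman [1]. Following work of Arikushi et al. [4], Angelini et al. [3] found RAC$_1$ graphs with $5n-10$ edges. Kaufmann et al. [9] matched this with an upper bound for connected non-homotopic drawings.

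Chaplick, Förster, Kryven, and Wolff [6] replaced bends by curvature. In an *arc-RAC drawing*, each edge is a circular arc or a line segment, and each crossing is orthogonal. They showed that the maximum number of edges of such a drawing lies between $4.5n-O(\sqrt n)$ and $14n-12$, and they asked for tighter bounds. Arrangements of full orthogonal circles have been studied further [5], but we know of no improvement to either bound for arcs.

We work on the sphere $\mathbb R^2\cup\{\infty\}$, count lines as circles, and apply Möbius transformations freely. The circle containing an edge $e$ is denoted by $\bar e$. We need the following standard facts [11].

**Observation 1.1.** *Let $\alpha$ and $\beta$ be distinct circles.*

- (a) *If $\alpha$ and $\beta$ cross, then any two circles orthogonal to both are equal or disjoint. In particular, no four circles are pairwise orthogonal.*
- (b) *If $\alpha$ and $\beta$ are tangent at $u$, then the circles orthogonal to both pass through $u$ and are mutually tangent there.*
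- (c) *If $\alpha$ and $\beta$ are centered at $0$, then the circles orthogonal to both are the lines through $0$.*
- (d) *If $\alpha$ and $\beta$ meet and are orthogonal to a circle $K$, then they meet in each closed disc bounded by $K$.*

Our main result is the upper bound $6n-12$; see Section 2. We use the charging framework of [1, 2, 6, 8]. In [6], empty lenses between adjacent edges are kept and paid for by the vertices, which accounts for $8n$ of the $14n$ edges. We remove these lenses too, as in [1]. The difficulty is that a pentagonal face may then have to pay for four triangles, which cannot happen in the setting of [6]. We show that the geometry of the removed lens forces a nearby face to have charge to spare.

In Section 3 we prove the bound $5.25n-9$ for *simple* drawings, in which any two edges share at most one point. In Section 4 we construct simple drawings with $4.6n-O(\sqrt n)$ edges. We do not determine the exact density; see Section 5.

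Our conventions are those of [6]. Graphs have no loops or parallel edges, no edge passes through a vertex, and every common interior point of two edges is a crossing. Since crossings are orthogonal, no three edges cross at one point.

## 2 An Upper Bound for Arbitrary Drawings

Let $D$ be an arc-RAC drawing of a connected graph $G$ with $n\ge3$ vertices and $m$ edges.

A *lens* is a disc on the sphere bounded by pieces of two edges that join two common points, at least one of which is a crossing. These points are its *corners*. A lens is *empty* if it contains no vertex, except possibly as a corner. We remove empty lenses in the usual way [1, 6, 12].

Take an inclusion-minimal empty lens $L$, bounded by edges $e$ and $e'$. By minimality, every piece of another edge in $L$ runs from $e$ to $e'$. No two such pieces cross, since that would give four pairwise crossing edges. Reroute the part of $e$ on $L$ so that it runs along $e'$, just outside $L$. Now $e$ and $e'$ no longer cross, and we call them *separated*. Every other crossing persists as a crossing of the same two edges, and we keep its name.

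Repeating this step yields a drawing $D'$ without empty lenses. Its edges need not be arcs, and $\bar e$ always refers to $D$. For a subdrawing that does not contain both $e$ and $e'$, the step is an isotopy of the sphere that fixes all vertices. This gives the first statement below.

**Observation 2.1.**

- (a) *If a set of edges contains no separated pair, then its drawings in $D$ and $D'$ are isotopic.*
- (b) *Separated edges $e,e'$ bound an empty lens in $D$. Thus $\bar e$ and $\bar e'$ are orthogonal, and both of their common points lie on both edges. Consequently, $e$ crosses no edge on $\bar e'$ other than $e'$.*

Consider the planarization of $D'$. The *sides* of a face $f$ are the edge segments on its boundary walk, together with one *vertex side* for each visit of the walk to a vertex of $G$. Their number, with multiplicity, is $k(f)$; this is the size used in [9]. We call $f$ a $k(f)$*-face*. Euler's formula gives [2]

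$$\sum_f \bigl(k(f)-4\bigr)=4n-8.$$

A face is *large* if $k(f)\ge5$. There are no empty lenses and no parallel edges, so every other face is a *0-triangle*, a *1-triangle*, or a *0-quadrilateral*. Here the prefix counts the vertices of $G$ on the face.

Start in a 0-triangle or 1-triangle and leave it through a side that joins two crossings. As long as the face entered is a 0-quadrilateral, leave it through the opposite side. The triangle and these quadrilaterals are the *cells* of a *wedge*. The corner of the triangle opposite the first side is the *apex*. The two edges through the apex that bound the cells are the *rails*. The traversed sides, and also the edges containing them, are the *rungs*.

When directed away from the apex, both rails cross each rung in the same direction. No rung is a rail, so the rails do not meet again along the wedge. Hence the face entered last is not a 0-triangle or 1-triangle, as otherwise the rails would be parallel edges or bound an empty lens. So every wedge *ends* in a large face.

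A side of a large face $f$ is *active* if it is a vertex side or the last rung of a wedge ending in $f$. Let $a(f)$ be the number of active sides. The two sides next to a vertex side are inactive, so consecutive active sides are always last rungs. A *spare corner* is a corner of a large face $g$, located at a crossing, such that both sides of $g$ at this corner are inactive and, if $g$ is a 5-face, $a(g)\le2$.

We now give the charging argument. It relies on Lemma 2.8, which we prove at the end of this section.

**Theorem 2.2.** *Every arc-RAC graph with $n\ge3$ vertices has at most $6n-12$ edges.*

*Proof.* It suffices to treat connected graphs. Let $t$ be the number of 0-triangles of $D'$. Each of the $2m$ angles at the vertices is either a vertex side of a large face or the apex of one wedge. Each 0-triangle starts three wedges. Therefore

$$\sum_{f\text{ large}}\bigl(k(f)-4\bigr)=4n-8+t,\qquad \sum_{f\text{ large}}a(f)=2m+3t. \tag{1}$$

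Give each large face $f$ the charge $3(k(f)-4)-a(f)$. The total charge is $12n-24-2m$. Only 5-faces with $a(f)\ge4$ have negative charge; call them *overloaded*.

By Lemma 2.8, every overloaded face has charge exactly $-1$ and can be assigned a spare corner, in such a way that no side of a face belongs to two assigned corners. Move one unit of charge from the face of each assigned corner to the corresponding overloaded face.

A $k$-face that gives away $r\ge1$ units has at least $2r$ inactive sides. Its remaining charge is thus at least

$$3(k-4)-(k-2r)-r=2k-12+r.$$

This is non-negative unless $k=5$ and $r=1$. In that case the face has at most two active sides, so its remaining charge is again non-negative. Hence $12n-24-2m\ge0$. ∎

Our first tool is a variant, for any number of sides, of the pentagon lemma of [6]. A *right-angled $k$-gon* is a simply connected domain whose boundary walk consists of $k$ circular arcs, with all interior angles equal to $\pi/2$. The proof uses the classical comparison of Schwarzian derivatives.

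**Lemma 2.3.** *Let $k\ge5$. Among any $k-2$ consecutive sides of a right-angled $k$-gon, there is one whose two neighboring sides lie on disjoint circles.*

*Proof.* Let $\varphi$ map the upper half-plane conformally onto the polygon. Let $z_1,\dots,z_k\in\mathbb R$ correspond to the corners, and let $\infty$ correspond to a point on none of the given $k-2$ sides. The Schwarzian derivative of such a map is [10, Chapter V]

$$S\varphi(z)=\sum_{i=1}^k\left(\frac{3}{8(z-z_i)^2}+\frac{b_i}{z-z_i}\right),$$

where the $b_i$ are real, and $S\varphi(z)=O(z^{-4})$ at infinity.

Since $k\ge5$, the sphere has a unique conformal metric of curvature $-1$ with cone angle $\pi$ at each $z_i$ (Picard's theorem; see [13]). By uniqueness, this metric is symmetric in the real axis. So there is a conformal map $\psi$ from the upper half-plane onto a convex right-angled hyperbolic polygon, with the same preimages $z_i$ of the corners. The formula above applies to $\psi$ as well, and therefore

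$$S\varphi-S\psi=\frac{L(z)}{\prod_i(z-z_i)}$$

for a real polynomial $L$ of degree at most $k-4$. If this function were positive somewhere on each of the $k-2$ given intervals, then $L$ would change sign at least $k-3$ times. Hence $S\varphi\le S\psi$ throughout one of them. Let $s$ be the corresponding side.

In the half-plane model, we may assume that $\psi$ maps this interval to $\{ie^\lambda:0\le\lambda\le\ell\}$. Put $\Phi(\lambda)=\varphi(\psi^{-1}(ie^\lambda))$. The chain rule gives $S\Phi\le-1/2$. Both polygons have right angles, so $\Phi$ extends conformally across $0$ and $\ell$ by Schwarz reflection. Near these points, $\Phi$ turns the maps $\lambda\mapsto-\lambda$ and $\lambda\mapsto2\ell-\lambda$ of the real line into the reflections in the circles of the two neighbors of $s$.

Normalize so that $s$ lies on the real axis, its first neighbor lies on the imaginary axis, $\Phi(0)=0$, and $\Phi'(0)=1$. Then $\Phi$ is odd near $0$. Hence $\Phi=y_1/y_2$, where $y_1,y_2$ solve

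$$y''=qy,\qquad q=-\tfrac12S\Phi\ge\tfrac14,$$

with $(y_1,y_1')(0)=(0,1)$ and $(y_2,y_2')(0)=(1,0)$. As $q>0$, the values of $y_1,y_1',y_2,y_2'$ at $\ell$ are all positive.

The function $q$ is even about $\ell$. Near $\ell$ we can therefore write

$$(y_1,y_2)(\lambda)=E(\lambda)\,(y_1,y_2)(\ell)+O(\lambda)\,(y_1',y_2')(\ell),$$

with $E$ even and $O$ odd about $\ell$. Thus the reflection in the second neighbor fixes the two positive numbers $y_1(\ell)/y_2(\ell)$ and $y_1'(\ell)/y_2'(\ell)$. They span a diameter of its circle, which consequently misses the imaginary axis. ∎

The next two lemmas limit the effect of lens removal.

**Lemma 2.4.** *Consider a 0-quadrilateral in a wedge. Suppose that two opposite sides lie on edges $e,e'$ with $\bar e=\bar e'=K$, and let the other sides lie on $c,c'$. Then, in $D$, the pieces of $c$ and $c'$ between the corners are the intersections of $\bar c$ and $\bar c'$ with the same closed disc bounded by $K$. If $\bar c$ and $\bar c'$ meet, then $c$ and $c'$ are separated.*

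*Proof.* Each piece joins the two points in which its circle meets $K$. In $D'$, both pieces leave $e$ on the same side. This also holds in $D$, by Observation 2.1(a) for $\{e,e',c\}$ and for $\{e,e',c'\}$. If the circles meet, then the pieces meet in $D$, by Observation 1.1(d). They are disjoint in $D'$, so the four edges contain a separated pair. This pair can only be $c,c'$. ∎

From now on, the sides of a face are numbered cyclically as $s_0,s_1,\dots$. If $s_i$ is not a vertex side, then $e_i$ is the edge containing it. The corner between $s_i$ and $s_{i+1}$ is $P_{i,i+1}$. A wedge with last rung $s_i$ has rails $e_{i-1}$ and $e_{i+1}$.

**Lemma 2.5.** *If consecutive sides $s_1,s_2$ of a face are active, then $e_0$ and $e_3$ are not separated.*

*Proof.* Suppose they are. Then $\bar e_1$ and $\bar e_3$ are both orthogonal to $\bar e_0$ and $\bar e_2$. Observation 2.1(b) gives $\bar e_0\ne\bar e_2$ and $\bar e_1\ne\bar e_3$. Each of these two pairs meets at an apex. By Observation 1.1(a) and (b), both pairs are tangent at the same point $u$, which is thus a common endpoint of all four edges.

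Send $u$ to $\infty$, and apply Observation 2.1(a) to $\{e_0,e_1,e_2\}$ and to $\{e_1,e_2,e_3\}$. Up to symmetry, $e_0,e_2$ are upward rays and $e_1,e_3$ are rightward rays. Coming from $u$, the edge $e_1$ meets $e_2$ before $e_0$, and $e_2$ meets $e_1$ before $e_3$. So the quadrant bounded by $e_1,e_2$ lies in the quadrant bounded by $e_0,e_3$, which is an empty lens. Hence $e_1,e_2$ bound an empty lens in $D$. They are not separated, so they also bound one in $D'$, a contradiction. ∎

Call the last rung of a wedge *twisted* if the rails are separated and, in $D$, both ends of this rung lie on the boundary of their empty lens. The apex is then a vertex and a corner of that lens.

**Lemma 2.6.** *If three consecutive sides of a 5-face are active, then one of them is twisted.*

*Proof.* Let these sides be $s_0,s_1,s_2$, and suppose that none is twisted. The face has no vertex side. By Lemma 2.5, any separated pair among $e_0,\dots,e_4$ has the form $e_{i-1},e_{i+1}$ with $i\in\{0,1,2\}$.

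For such a pair, send the apex to $\infty$ and the other corner of the lens to $0$. Then $\bar e_i$ is centered at $0$. A rail directed away from the apex crosses $\bar e_i$ inward exactly when the crossing lies on the lens. The two rails cross $s_i$ in the same direction, so neither end of $s_i$ lies on the lens. This remains true until the pair is separated, because $e_{i-1},e_i,e_{i+1}$ move by an isotopy until then.

Now undo the removal steps one by one. We claim that the boundary walk of the face changes only by isotopies. This is clear unless the step separates a pair $e_{i-1},e_{i+1}$ as above. In that case each of these two edges carries only one side of the face, since otherwise they would cross in $D'$. By induction, this side starts at an end of $s_i$ and leads away from the apex. It therefore avoids the rerouted piece, and the walk is unchanged.

So the walk bounds a right-angled pentagon in $D$. For each of $s_0,s_1,s_2$, the neighboring circles meet at an apex. This contradicts Lemma 2.3. ∎

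We find spare corners next to removed lenses, as follows.

**Lemma 2.7.** *Let $W$ be a wedge with apex $u$ and separated rails $e,e'$. Let $x$ be the end on $e$ of a rung $r$ of $W$, and suppose that in $D$ the point $x$ lies on the empty lens of $e,e'$. Let $g$ be the face across $e$ from the cell that precedes this rung. At $x$, the face $g$ has one side on $e$ and one on $r$. Suppose that the latter ends either at a vertex or at a crossing with an edge $c$ such that $u\notin\bar c$.*

*Then $g$ is large. If its side on $r$ is inactive, then its corner at $x$ is spare.*

*Proof.* Send $u$ to $\infty$ and the other corner of the lens to $0$. All rungs of $W$ then lie on circles centered at $0$. The side of $g$ on $e$ ends at $u$ or at the preceding rung $\rho$. In the second case, $\bar\rho$ has a larger radius than $\bar r$, by Observation 2.1(a) for $\{e,r,\rho\}$. Whenever the edges in question exist, we thus know that:

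- $\rho$ and $r$ have no common point;
- $c$ does not end at $u$;
- $\bar c$ is not orthogonal to $\bar\rho$, by Observation 1.1(c).

The first two facts show that $g$ is not a 0-triangle or 1-triangle, and the third shows that it is not a 0-quadrilateral. So $g$ is large. Its side on $e$ is inactive, since this side either ends at $u$ or has the disjoint neighbors $\rho$ and $r$.

It remains to exclude that $g$ is a 5-face whose other three sides are all active. Suppose it is, and let these sides lie on $\rho,d,c$, in this order. The wedge ending at the side on $\rho$ has rails $e,d$ and runs along $e$ towards $u$. If its apex were a crossing, then $d$ would be a rung of $W$ and could not cross $\rho$. So its apex is $u$. As $d$ crosses $\rho$, it is a ray on a line through $0$.

We have $d\ne e$, since they are the rails of a wedge. We also have $d\ne e'$, since otherwise $e'$ would cross $\rho$ at two different points in the same direction. Hence $d$ avoids the crossing $0$ of $e$ and $e'$. In $D$, it therefore does not cross $e$, and it contains at most one point of $\bar r$. By Observation 2.1(b), none of the pairs $(e,d)$, $(d,r)$, $(\rho,c)$ is separated. This contradicts Lemma 2.6. ∎

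**Lemma 2.8.** *Every overloaded face has exactly four active sides. The overloaded faces can be assigned spare corners so that no side of a face belongs to two assigned corners.*

*Proof.* Let $f$ be overloaded, with $s_0,\dots,s_3$ active. By Lemma 2.5 for $s_2,s_3$, the side $s_0$ is not twisted. By Lemma 2.6 and symmetry, we may assume that $s_1$ is twisted. So $e_0,e_2$ are separated, and Lemma 2.5 shows that $s_3,s_4$ are not both active. Hence $a(f)=4$.

Let $W_i$ be the wedge ending at $s_i$, and let $u$ be the apex of $W_1$. Choose coordinates in which $u=\infty$ and the empty lens of $e_0,e_2$ is the third quadrant, with $e_0$ on the $x$-axis and $e_2$ on the $y$-axis. Scale so that $K=\bar e_1$ is the unit circle. Then $P_{01}=(-1,0)$.

The circle $\bar e_4$ is not orthogonal to $K$. Otherwise $\bar e_2$ and $\bar e_4$, which meet at the apex of $W_3$, would both be orthogonal to $\bar e_0$ and $K$. They would then be equal. Since $e_0$ crosses $e_4\ne e_2$, this contradicts Observation 2.1(b).

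Consequently, the apex $v$ of $W_0$ is a vertex, and the last cell $A$ of $W_0$ is a 1-triangle or a 0-quadrilateral. If it is a 0-quadrilateral, let $c$ be its rung opposite $s_0$. We make two claims about $c$.

*Claim 1: If $\bar e_4\ne K$, then $\bar c$ and $\bar e_0$ are disjoint.*

Suppose first that $\bar e_4$ and $K$ are tangent at $v$. Then $v\in\bar e_0$, so $v=(1,0)$, and $\bar e_4$ has diameter $vP_{40}$. As $\bar e_4$ meets the $y$-axis, $P_{40}$ lies on the negative $x$-axis. Thus $e_4$ enters the empty lens and must leave it by crossing $e_2$. So $\bar e_4$ is orthogonal to both axes and equals $K$, a contradiction.

Hence $\bar e_4$ and $K$ cross, and $\bar c,\bar e_0$ are equal or disjoint. If they were equal, then $e_1,e_4$ would be separated by Lemma 2.4. But their circles are not orthogonal. This proves Claim 1.

*Claim 2: $u\notin\bar c$.*

By Claim 1, we may assume $\bar e_4=K$. Then $P_{40}=(1,0)$, and by Lemma 2.4 the edge $c$ contains the part of $\bar c$ in the unit disc. If $u\in\bar c$, this part is a diameter. It passes through the crossing of $e_0$ and $e_2$, so $c$ is one of these two edges. Then $\bar c$ meets $K$ in two corners of $A$ and also in $P_{01}$ or $P_{12}$. These are three distinct points, which is impossible. This proves Claim 2.

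Apply Lemma 2.7 to $W_1$ with $e=e_0$, $r=e_1$, and $x=P_{01}$. It shows that the face $g$ opposite $f$ at $P_{01}$ is large. Consider the side of $g$ on $e_1$, which $g$ shares with $A$.

*Case I: This side is inactive.* Then the corner of $g$ at $P_{01}$ is spare, and we assign it to $f$.

*Case II: This side is active.* Then $A$ is a 0-quadrilateral and is the last cell of a second wedge $W$, with rails $e_0$ and $c$. Their circles meet, so $\bar e_4=K$ by Claim 1. By Lemma 2.4, the edges $e_0,c$ are separated, and in $D$ they cross inside the unit disc. By Claim 2, the apex $u'$ of $W$ is the endpoint of $e_0$ other than $u$. So $P_{40}=(1,0)$ lies on the empty lens of $e_0,c$.

The circles $\bar e_0$ and $\bar e_3$ are both orthogonal to $K$ and $\bar e_2$. They are distinct by Observation 2.1(b), because $e_2$ crosses $e_3$ in $D'$. Hence they are disjoint, and in particular $u'\notin\bar e_3$.

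Apply Lemma 2.7 to $W$ with $e=e_0$, $r=e_4$, and $x=P_{40}$. The resulting face $h$ lies across $s_4$ from $f$. The side $s_4$ is inactive for $h$, since $e_0$ and $e_3$ are disjoint. So the corner of $h$ at $P_{40}$ is spare, and we assign it to $f$.

Finally, we show that each side $\sigma$ of an assigned corner determines $f$. If the face across $\sigma$ is large, then it is $f$. Otherwise it is a 1-triangle or a 0-quadrilateral, and it lies in a unique wedge that has $\sigma$ on a rail. If it is the last cell of this wedge, then we are in Case I, and the wedge ends in $f$. If not, then we are in Case II, and $f$ is the end of the only other wedge through the last cell. ∎

This finishes the proof of Theorem 2.2.

## 3 An Upper Bound for Simple Drawings

A simple drawing has no lenses, so $D'=D$ and no edges are separated. Call a 5-face with three active sides *full*. By Lemma 2.3, these sides are not consecutive, so we may number them $s_1,s_2,s_4$. The *tip* of the face is the angle represented by $s_4$ if $s_4$ is a vertex side. Otherwise it is the angle at the apex of the wedge ending at $s_4$.

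**Theorem 3.1.** *A simple arc-RAC drawing with $n\ge3$ vertices has at most $5.25n-9$ edges. If no three edges cross pairwise, it has at most $5n-10$ edges.*

*Proof.* Again we may assume that the graph is connected. Every large face has at least two inactive sides, either next to a vertex side or by Lemma 2.3. Thus $a(f)\le2(k(f)-4)$, except that full faces exceed this bound by one. If there are $p$ full faces, then (1) gives

$$m\le4n-8+\frac{p-t}{2}. \tag{2}$$

We bound $p$ in two ways. By Lemma 3.2 below, every tip is an angle larger than $\pi/2$ at a vertex of $G$. Different full faces have different tips, so

$$p\le3n. \tag{3}$$

Next, no 0-quadrilateral lies in two wedges. Indeed, Lemma 2.4 would show that neither pair of rails lies on a single circle. By Observation 1.1(a) and (b), all four rails would then have a common endpoint, although they cross.

Hence we can draw a plane bipartite graph as follows. One class consists of the full faces, and the other of the vertices of $G$ and the 0-triangles. Join each full face, through each active side and the wedge ending there (if any), to the vertex or 0-triangle from which that side arises.

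The three neighbors of a full face are distinct. To see this, note that $e_0\ne e_3$, since otherwise this edge would meet $e_1$ twice. So $e_0,\dots,e_3$ are distinct, and the wedges at $s_1,s_2$ cannot start in the same 0-triangle. They cannot start at the same vertex, because $e_1$ and $e_2$ cross. Their apexes also differ from the vertex of the tip, which lies in the opposite direction along $e_0$ and $e_3$, respectively.

The edge bound for simple bipartite planar graphs gives $3p\le2(p+n+t)-4$, that is,

$$p\le2n+2t-4. \tag{4}$$

By (4) and (3), we have $p-t\le p/2+n-2\le5n/2-2$. Now (2) gives $m\le5.25n-9$. If no three edges cross pairwise, then $t=0$, and (2) and (4) give $m\le5n-10$. ∎

**Lemma 3.2.** *The tip of a full face is larger than $\pi/2$. In particular, it is located at a vertex of $G$.*

*Proof.* Let the tip have size $\theta$ and be located at $w$. The face, together with the wedge at $s_4$ if there is one, forms a quadrilateral $Q$ with corners $P_{01},P_{12},P_{23},w$. Its boundary is a simple curve. Send $P_{12}$ to $0$ and the other common point of $\bar e_1,\bar e_2$ to $\infty$. We may assume that $s_1$ and $s_2$ start along the positive $x$-axis and the positive $y$-axis, respectively.

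*Case I: $\infty\notin s_1\cup s_2$.* The circle $\bar e_0$ is orthogonal to the $x$-axis and meets $\bar e_2$. So it either bends towards $Q$ or is a line. In the latter case, $\infty$ is the apex of the wedge at $s_1$, which is not on the boundary of $Q$. The corresponding statements hold for $\bar e_3$. The two circles are not both lines, since $e_1$ and $e_2$ have no common endpoint. The total turning of the boundary of $Q$ is therefore greater than $3\pi/2+(\pi-\theta)$. It is at most $2\pi$, so $\theta>\pi/2$.

*Case II: $\infty\in s_1$, up to symmetry.* Then $s_1$ contains the positive $x$-axis, and $s_2$ is bounded. The circle $\bar e_3$ meets the $x$-axis at an apex, which is neither $0$ nor $\infty$. So it surrounds the origin. The side of $Q$ on $e_3$ cannot reach $s_1$, and hence stays in the first quadrant until it ends at $w$.

We have $P_{01}\ne\infty$, since otherwise $\bar e_0$ would be a vertical line through $w$ and would meet $\bar e_2$ only at $P_{01}$. Thus $P_{01}$ lies on the negative $x$-axis. The side on $e_0$ runs from there to $w$, passing above $P_{23}$, and along this side $Q$ lies outside $\bar e_0$. The side on $e_3$ starts inside $\bar e_0$. Both sides are monotone in the polar angle and meet only at $w$, so it also reaches $w$ from inside $\bar e_0$. Hence $\theta\ge\pi$. ∎

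## 4 A Denser Construction

As in [4, 6], we fill the cells of a hexagonal tiling with copies of one drawing. Our hexagon consists of two trapezoids and has three interior vertices. We first describe the drawing for one trapezoid in convenient coordinates. Let

$$A=(1,0),\quad B=(0,1),\quad A'=(-1,0),\quad B'=(0,-1),\quad M=(\tfrac13,\tfrac13),\quad V=(\varepsilon,\varepsilon).$$

The circle $\Gamma$ through $A,M,B$ has center $(\frac76,\frac76)$. Let $R$ be the part of the square $ABA'B'$ outside $\Gamma$. Draw the following nine edges:

- the segments $AA'$, $BB'$, and $VM$;
- the arc $\alpha$ from $A'$ to $M$ that lies above the $x$-axis, on the circle through $A',M,A$;
- the arc $\beta$ from $B$ to $V$ that avoids $B^*=(0,-\frac1{13})$, on the circle through $B,V,B^*$;
- the arc $\gamma$ from $A'$ to $V$ that lies above the $x$-axis, on the circle through $A',V,A$;
- the mirror images of $\alpha,\beta,\gamma$ in the line $y=x$.

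**Lemma 4.1.** *For sufficiently small $\varepsilon>0$, these edges form a simple arc-RAC drawing. Apart from their endpoints, they lie in the interior of $R$.*

*Proof.* The circle $\bar\alpha$ has center $(0,-\frac76)$ and squared radius $\frac{85}{36}$. Along $\alpha$, the slope decreases from $\frac67$ to $-\frac29$. Hence the interior of $\alpha$ satisfies $\max(0,x)<y<x+1$ and $x+y<\frac23$. The line $x+y=\frac23$ is tangent to $\Gamma$ at $M$, so $\alpha$ lies in $R$ as claimed.

The three segments also lie in $R$, and the diagonals $AA'$ and $BB'$ form positive angles with its boundary. As $\varepsilon\to0$, the arcs $\beta$ and $\gamma$ converge, together with their tangents, to the segments joining the origin to $B$ and $A'$. For small $\varepsilon$, they therefore lie in $R$ and, apart from $V$, in the half-plane $y>x$. Moreover, they meet only at $V$, and $\beta$ crosses $\alpha$ exactly once and misses $AA'$.

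The circles of $\alpha$, $\gamma$, and $AA'$ meet only at $A$ and $A'$. The circle of $\beta$ meets the $y$-axis only at $B$ and $B^*$. Up to reflection in $y=x$, the crossing pairs are thus

$$(AA',BB'),\qquad(\alpha,BB'),\qquad(\gamma,BB'),\qquad(\alpha,\beta).$$

Each pair crosses once and has no common endpoint. The first pair is clearly orthogonal. The next two are orthogonal because $\bar\alpha$ and $\bar\gamma$ are centered on the $y$-axis. Finally,

$$\left(1+\tfrac76\right)\left(-\tfrac1{13}+\tfrac76\right)=\tfrac{85}{36}.$$

So $B$ and $B^*$ are inverse points with respect to $\bar\alpha$, and every circle through both is orthogonal to $\bar\alpha$. ∎

**Theorem 4.2.** *For every $n$, there is an $n$-vertex graph with $4.6n-O(\sqrt n)$ edges that has a simple arc-RAC drawing.*

*Proof.* Invert the drawing of Lemma 4.1 in the circle of radius 1 centered at $\omega=(2,2)$, and keep the names of the points. Since $\omega$ lies on $\Gamma$ and on the line $y=x$, the arc $AMB$ becomes a segment with midpoint $M$. The concyclic points $A,B,A',B'$ become the corners of an isosceles trapezoid $T$, with bases $|AB|=\sqrt2/5$ and $|A'B'|=\sqrt2/13$.

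The preimage of each side of $T$ other than $AB$ is an arc that avoids $\omega$ and lies on a circle through $\omega$. It therefore lies on the side of its chord away from $\omega$, which is outside the original square. So the interior of the image of $R$ avoids the boundary of $T$. Near $M$ it lies on the same side of $AB$ as $A'$ does. Hence it lies inside $T$.

Add the segments $AM$ and $MB$, and reflect the drawing in the line $AB$. The two trapezoids form a centrally symmetric convex hexagon. In its interior there are three vertices and $2\cdot9+2=20$ edges.

Translates of this hexagon tile the plane. Take an $N\times N$ patch, and include the sides of the hexagons as edges. No parallel edges arise, because two non-adjacent corners of a hexagon lie in no other common tile. Apart from boundary terms, the tiling contributes two vertices and three edges per tile. We obtain a simple arc-RAC drawing with $5N^2+O(N)$ vertices and $23N^2+O(N)$ edges. Choose the largest $N$ that gives at most $n$ vertices, and add isolated vertices as needed. ∎

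## 5 Open Problems

The leading constant of the maximum edge density of arc-RAC graphs now lies between $4.6$ and $6$. For simple drawings it lies between $4.6$ and $5.25$. Determining either constant remains open, and we do not know whether they differ.

Chaplick et al. [6] raised the possibility that some arc-RAC graphs are denser than all RAC$_1$ graphs. In view of the construction in [3], an upper bound of $5n-10$ would rule this out asymptotically. Theorem 3.1 gives this bound for simple drawings without three pairwise crossing edges. Does it hold for all arc-RAC drawings?
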